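\documentclass{amsart}
\usepackage{amsmath,amssymb,mathabx,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ev}{ev}
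\newcommand{\vHW}{\widecheck{\HW}}
\newcommand{\vSH}{\widecheck{\SH}}

\begin{document}

\title{Seidel operators in wrapped Floer homology without index-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Liouville domain with torsion first Chern class whose boundary has a periodic Reeb flow. We prove that the class of the principal orbits always lifts to symplectic homology over $\Q$, and that a power of it lifts over $\Z$. No index or monotonicity condition is required. The lift defines a Seidel operator on the v-shaped wrapped Floer homology of every admissible Lagrangian, and it makes all wrapped Floer homology groups finitely generated over one polynomial ring. The proof combines the framed $E_2$-structure on Floer complexes with a $p$-adic divisibility argument. Modulo two we also treat flows which are periodic only on a Legendrian, and we compute the ring structure for a family of real Lagrangians in Brieskorn Milnor fibers.
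\end{abstract}

\maketitle

\section{Introduction}

The \emph{wrapped Floer homology} $\HW_*(L)$ of an admissible Lagrangian $L$ in a Liouville domain $W$ is a unital ring, often of infinite rank \cite{AS,Ri}. If the Reeb flow on $\Sigma=\partial W$ is periodic, the generators repeat, and one expects the ring to repeat with them.

The tool for proving this is the \emph{Seidel representation} \cite{Se}. Uebele \cite{Ue} adapted it to the v-shaped symplectic homology $\vSH_*(W)$ of \cite{CFO}. Bae and Kwon \cite{BK} adapted it to the v-shaped wrapped Floer homology $\vHW_*(L)$, and deduced that $\HW_*(L)\cong\Z_2[x,y]/(x^2)$ for certain real Lagrangians in $A_k$-type Milnor fibers. (Here $\Z_2=\Z/2\Z$.) In general the Reeb flow does not extend to a circle action on $W$, so it can only be used to rotate Floer solutions that stay out of the filling. Both papers impose an \emph{index-positivity} condition, which keeps all relevant solutions out.

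The closest later work is by Gathercole and Simeonov \cite{GS}. They replace the Seidel operator by multiplication with the class of the principal orbits, and prove that $\vSH_*(W)$ is periodic if $W$ has a positively monotone orbifold compactification. Outside that range they need to know that this class can be completed to a cycle, for which they give a sufficient criterion. For complements of smooth divisors the cycle is known as the Borman--Sheridan class, see \cite{To,GP}. Related results are the finite generation theorem of Pomerleano \cite{Pom} for log Calabi--Yau varieties, and the work of Bae, Kang and Kim \cite{BKK} on Legendrians in prequantization bundles, under index assumptions.

In this paper we show that no index condition is needed. Throughout, $\Sigma$ is connected and $c_1(TW)$ is torsion. We grade Floer homology by a trivialization of a power of the canonical bundle, with the unit in degree zero. If the Reeb flow $\phi^\tau$ is periodic, we rescale the contact form so that all periods are integers. We write $m$ for the least common period and $\Sigma_\ell=\Fix(\phi^\ell)$. The orbits of period $m$ form a copy of $\Sigma$, and $1\in H^0(\Sigma)$ defines the \emph{principal class}
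$$
t\in \SH_I^{(m-\frac12,\,m+\frac12)}(W;\Z).
$$
Its degree $I$ can have any sign. We say that $t^N$ \emph{lifts} if it comes from $\SH_*^{<Nm+\frac12}(W)$. A prime $p$ is \emph{good} if $p>m$ and none of the groups $H^*(\Sigma_\ell/S^1;\Z)$ has $p$-torsion. All but finitely many primes are good.

\begin{theorem}\label{thm:lift}
Suppose that the Reeb flow on $\Sigma$ is periodic.
\begin{enumerate}
\item The class $t$ lifts over $\Z_{(p)}$ for every good prime $p$. In particular, it lifts over $\Q$.
\item Some power $t^N$ with $N\ge1$ lifts over $\Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:seidel}
Suppose that the Reeb flow on $\Sigma$ is periodic. Take coefficients in a commutative Noetherian ring $\Bbbk$, and let $s$ be a lift of a power $t^N$. Let $L$ and $L'$ be any admissible Lagrangians.
\begin{enumerate}
\item Multiplication by $s$ is an automorphism of $\vSH_*(W)$ and of $\vHW_*(L)$. The latter automorphism $S$ has the module property
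$$
S(x\cdot y)=S(x)\cdot y=x\cdot S(y).
$$
If $L$ is graded, $S$ has degree $NI$.
\item $\SH_*(W)$ and $\HW_*(L,L')$ are finitely generated $\Bbbk[s]$-modules.
\item If $I\neq0$ and $L$ is graded, the Viterbo transfer map induces a ring isomorphism $\HW_*(L)[s^{-1}]\cong\vHW_*(L)$.
\end{enumerate}
\end{theorem}

In particular, every ring $\HW_*(L)$ is Noetherian and finite over its center. This applies to the Milnor fiber of any isolated weighted homogeneous singularity in at least three variables, whatever its weights.

In \cite[Theorem 1.1]{BK} the coefficients are $\Z_2$, and the flow is only assumed to be \emph{$\LL$-periodic}: the Legendrian $\LL=\partial L$ satisfies $\phi^T(\LL)=\LL$ for some $T>0$. In this setting too, index-positivity can be dropped if one passes to a multiple of the period.

\begin{theorem}\label{thm:Lper}
Let $L$ be graded, with $\LL$ connected and $\phi^T(\LL)=\LL$. Suppose that the Maslov index $I$ of the chords of length $T$ is nonzero. Then for some $N\geq1$ there is a central element $s\in\HW_{NI}(L;\Z_2)$ such that $\HW_*(L;\Z_2)$ is finitely generated over $\Z_2[s]$ and
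$$
\HW_*(L;\Z_2)[s^{-1}]\cong\vHW_*(L;\Z_2).
$$
In particular, multiplication by $s$ is an automorphism of $\vHW_*(L;\Z_2)$ with the module property.
\end{theorem}

Finally, we extend the computation of \cite{BK}. Let $n\ge2$, $k\geq1$, and let $d\geq 2$ be even. Consider the Milnor fiber and the real Lagrangian
$$
V=\{z_0^{k+1}-z_1^d-\dots-z_n^d=1\},\qquad L=V\cap\R^{n+1}\cap\{x_0\geq1\}.
$$
Put $T=\operatorname{lcm}(k+1,d/2)$ and $I=2T\left(\frac1{k+1}+\frac nd-1\right)$.

\begin{theorem}\label{thm:ring}
If $I\notin\{0,1,\frac{n-1}2,n-1,n,2n-2\}$, there are graded ring isomorphisms
$$
\HW_*(L;\Z_2)\cong\Z_2[x,y]/(x^2),\qquad \vHW_*(L;\Z_2)\cong\Z_2[x,y,y^{-1}]/(x^2),
$$
where $|x|=I-n+1$ and $|y|=I$.
\end{theorem}

\begin{example}
For $d=2$, $n\geq3$ and $k\geq2$ we have $I=(n-2)(k+1)+2>2n-2$, which is the case of \cite{BK}. For $n=3$, $k=5$ and $d=6$ we have $I=-4$. All chords then have negative index, and $|x|=-6$, $|y|=-4$.
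\end{example}

Lekili and Ueda \cite{LU} give a mirror description of the wrapped Fukaya categories of Brieskorn Milnor fibers. It should also yield Theorem \ref{thm:ring} once the mirror of $L$ is identified. Our proof is direct.

Some questions remain open. We do not know whether $t$ itself lifts at the finitely many primes that are not good, nor whether the assumption on $c_1(TW)$ can be removed. We also do not know whether one can always take $N=1$ in Theorem \ref{thm:Lper}.

\subsection*{Outline of the proof}
The first obstruction to lifting $t$ counts Floer cylinders from period $m$ to some period $m-a$. Replacing $t$ by $t^k$ multiplies it by $k$. Choose $k$ so that a large prime $p$ divides $km-a$. Rotation by $\Z/p$ then acts freely on the orbits at the top and trivially on those at the bottom, so the count should be divisible by $p$.

For this to work, $t^k$ must have been lifted \emph{equivariantly} through all intermediate periods, and powers of an equivariant class need not be equivariant. We therefore lift all powers of $t$ at once, as a map of framed $E_2$-algebras. The obstruction to continuing such a lift is a single cohomology class on the classifying space of a two-torus. Its restriction to the circle of slope $k$ detects the obstruction for $t^k$. Letting $k$ tend $p$-adically to $a/m$, we find that the class vanishes.

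\subsection{Organization of the paper}
Section \ref{sec:floer} collects the Floer-theoretic input. Section \ref{sec:lift} proves Theorem \ref{thm:lift}, and Section \ref{sec:seidel} proves Theorems \ref{thm:seidel} and \ref{thm:Lper}. Section \ref{sec:ring} contains the computation. The proofs of Theorems \ref{thm:Lper} and \ref{thm:ring} do not use Sections \ref{sec:E2} and \ref{sec:lift}.

\section{V-shaped Floer homology and periodic Reeb flows}\label{sec:floer}

\subsection{Action windows}\label{sec:windows}
We follow the conventions of \cite{BK,CO}. The differential lowers degree and action, and the action of an orbit or chord is close to its period. Admissible Lagrangians are exact and conical near the boundary, where their primitives vanish. They are spin unless $2=0$ in the coefficient ring. Degrees of closed orbits are rational numbers. Each orbit also has a parity, which governs signs. If we trivialize the canonical bundle itself, the parity is the degree modulo two.

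The \emph{spectrum} consists of $0$ and the signed periods of the relevant orbits or chords. It is closed and nowhere dense, and the end points of windows are taken outside it. We use the following standard facts \cite{CFO,CO,Ri,BK}. They hold for $\SH$ and $\vSH$, and for $\HW$ and $\vHW$ of one or two Lagrangians.

\begin{enumerate}
\item[(F1)] The groups of finite windows $(a,b)$, and the groups $\SH_*^{<b}$ and $\HW_*^{<b}$, are finitely generated. For $a<b<c$ there is a long exact sequence relating the windows $(a,b)$, $(a,c)$ and $(b,c)$, with connecting map $\delta$. The full groups are $\varinjlim_b\varprojlim_a$ of the windows.
\item[(F2)] The product sends $(a,b)\times(a',b')$ to $(\max\{a+b',a'+b\},\,b+b')$. It is associative and unital, commutes with truncation, and satisfies the Leibniz rule for $\delta$. With the same rule for windows, $\SH_*$ acts on $\HW_*$ and $\vSH_*$ acts on $\vHW_*$. The closed string products are graded commutative, and the actions make $\HW_*(L)$ and $\vHW_*(L)$ into algebras; see \cite[Section 10]{CO} and \cite[Section 6]{Ri}.
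\item[(F3)] The Viterbo transfer maps $\SH_*\to\vSH_*$ and $\HW_*\to\vHW_*$ respect windows and products. They are isomorphisms on windows $(a,b)$ with $a>0$. For two different Lagrangians, this holds once $a$ exceeds the actions of their intersection points.
\end{enumerate}

If $c$ is an isolated point of the spectrum, a class of action at most $c$ can be represented below $c+\eta$ for every $\eta>0$. So when the spectrum is invariant under translation by $c$, multiplication by such a class shifts windows by exactly $c$.

\subsection{Morse--Bott components}
Suppose that the flow is periodic, and put $E_\ell=\vSH_*^{(\ell-\frac12,\ell+\frac12)}(W)$ for $\ell\in\Z$. Choose an invariant compatible complex structure on the contact distribution. The linearized flow is then unitary, so the orientation local systems on the Morse--Bott manifolds $\Sigma_\ell$ are trivial. For a component $B\subset\Sigma_\ell$, let $e^{2\pi i\theta_j}$ with $0\le\theta_j<1$ be the eigenvalues of $d\phi^\ell$ on the contact distribution along $B$. Put $\age(B)=\sum\theta_j$. Then
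\begin{equation}\label{eq:MB}
E_\ell\cong\bigoplus_{B}H^*(B),\quad\text{where $H^j(B)$ has degree }\ \frac{\ell I}{m}-2\age(B)-j\ \text{ and parity }j;
\end{equation}
see \cite{Poz}, \cite[Appendix B]{KvK} and \cite{GS}. Indeed, $H^0(B)$ sits in degree twice the sum of the integer parts of the rotation numbers, and the rotation numbers add up to $\ell I/2m$. If $m\nmid\ell$, then $\age(B)>0$, because $\Sigma$ is connected and $\phi^\ell$ is a nontrivial diffeomorphism of finite order. Let $t'\in E_{-m}$ be the class of $1\in H^0(\Sigma)$.

Suppose instead that $\phi^T(\LL)=\LL$, with $\LL$ connected, and use $\Z_2$-coefficients. The spectrum is then invariant under translation by $T$, and the points of $T\Z$ are isolated in it. A small window around $jT$ has homology $H^*(\LL)$, with $H^i(\LL)$ in degree $jI-i$. Let $y$ and $y'$ be the classes of $1\in H^0(\LL)$ for $j=1$ and $j=-1$.

\subsection{Invertibility to leading order}
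The next lemma is Seidel's gauge transformation argument \cite{Se}, applied to solutions of zero energy. The closed string case is also proved in \cite{GS}.

\begin{lemma}\label{lem:unit}
We have $t\cdot t'=\pm1$ in $E_0$. In the $\LL$-periodic case, $y\cdot y'=y'\cdot y=1$ in a small window around $0$.
\end{lemma}

\begin{proof}
Let $r$ be the radial coordinate, and let $H$ be a steep v-shaped function of $r$ with $H'(1)=0<H''(1)$. Let $\rho$ be a function of $r$ which equals $r-1$ except deep inside $W$, where it is cut off to a constant. Let $g$ be a $C^2$-small function, supported near $\Sigma$, which breaks the critical manifold $\{r=1\}$ of $H$ into nondegenerate critical points with a single minimum $z$.

On the pair of pants choose closed one-forms $\beta$ and $\gamma$ which are standard on the ends. At the two inputs and the output, let their periods be $(1,1;2)$ and $(m,-m;0)$ respectively. Then $\gamma=d\psi$ for a function $\psi$ with values in $\R/m\Z$. Consider the Hamiltonian-valued one-form
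$$
K=\rho\,\gamma+(H+g\circ\phi^{-\psi})\,\beta .
$$
On the ends, $K$ gives Morse--Bott perturbations of the v-shaped Hamiltonians $H+m\rho$, $H-m\rho$ and $2H$. For steep $H$ these compute $E_m$, $E_{-m}$ and $E_0$. The classes $t$, $t'$ and $1$ are represented by the orbits corresponding to $z$. These orbits are the only generators of their degrees in their windows.

Locally on the domain, $\psi$ lifts to a real function, and $K$ is the gauge transform of $(H+g)\beta$ by the time-$\psi$ flow of $\rho$. Hence $K$ has zero curvature. The map $f=\phi^\psi(z)$ satisfies $df=X_K$ and has the three orbits as its limits. By the energy identity, every solution with these limits has zero energy. It therefore satisfies $df=X_K$ and coincides with $f$. The same identity shows that the linearized operator at $f$ is injective. Its index is zero, so $f$ is regular. Sufficiently small perturbations of the data do not change this count, and $t\cdot t'=\pm1$.

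For chords, use the disc with three boundary punctures, with $\beta$ vanishing on the boundary. Let $\psi$ be real valued, with constant values $0,T,0$ or $0,-T,0$ on the boundary arcs. Choose $g$ so that $z\in\LL$ is also the single minimum of $(H+g)|_L$ near $\LL$. Since $\phi^{\pm T}(\LL)=\LL$, the map $f$ has boundary on $L$, and the rest of the argument is unchanged.
\end{proof}

\subsection{The framed $E_2$-structure}\label{sec:E2}
Let $\T=\R/\Z$, and let $\DD$ be the framed little discs operad without nullary operations. Since $\DD(1)\simeq\T$, every $\DD$-algebra has a circle action. For a complex $C$ with a circle action, $H^*_\T(C)$ denotes the cohomology of its homotopy fixed points. It is a module over $H^*(B\T)=\Z[u]$. Here and in Section \ref{sec:lift} we work in the $\infty$-categories of spaces and of complexes \cite{Lu}. Limits, quotients and tensor products are derived.

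We use the following theorem of Abouzaid, Groman and Varolgunes \cite[Theorems 1.4 and 1.9, Remark 1.5, Proposition 1.11]{AGV}. To a compact subset of a Liouville manifold they associate a complete torsion-free complex over the Novikov ring, with an action of chains on an operad equivalent to $\DD$. It is the completion of a complex assembled from the Floer complexes of Hamiltonians that are negative on the subset. The operations count Floer solutions, weighted by topological energy. The natural map from the completed telescope of a cofinal sequence of Floer complexes is a quasi-isomorphism. In the exact case all of this holds over $\Z$ and uses no virtual techniques.

\begin{proposition}\label{prop:input}
Suppose that the flow is periodic. There is a filtered $\DD$-algebra $F_0\to F_1\to\cdots$ over $\Z$, whose operations add filtration levels, with the following properties. We put $F_\ell=0$ for $\ell<0$ and $\gr_\ell=F_\ell/F_{\ell-1}$.
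\begin{enumerate}
\item The homology of $F_\ell/F_{\ell'}$ is $\SH_*^{(\ell'+\frac12,\ell+\frac12)}(W)$, compatibly with products.
\item As $\Z[u]$-modules, $H_\T^*(F_0)\cong H^*(W)[u]$, and $H^*_\T(\gr_\ell)\cong\bigoplus_BH^*_\T(B)$ for $\ell>0$. Here $\theta\in\T$ acts on $B\subset\Sigma_\ell$ by $\phi^{\ell\theta}$, and the degree shifts are those of \eqref{eq:MB}.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the theorem to $W$ inside its completion. By exactness, the topological energy of a solution is the total action of its inputs minus the action of its output. So before completion the algebra is graded by $\R$, and it is the Rees algebra of the action filtration. The comparison map preserves this grading. Reducing it modulo powers of the Novikov parameter identifies the subquotients of the filtration with the usual complexes of action windows. A window is acyclic unless it contains a nonnegative integer. Complete the filtration, and let $F_\ell$ be the limit of the parts of action at most $c$ as $c\searrow\ell$. Both steps are lax symmetric monoidal, which gives the algebra $F$ and (1).

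The unary operations rotate an asymptotic marker on the cylinder. Hence their homotopy fixed points are computed by the family Floer complexes over $\C P^j\subset B\T$, that is, by the usual Borel construction \cite{BO}. Any family of Floer data can be used, since the space of choices is contractible. For an autonomous radial Hamiltonian, the critical set at level $\ell>0$ is the Morse--Bott manifold $\Sigma_\ell\times_\T S^{2j+1}$. Its orientation system is trivial, since it is trivial on $\Sigma_\ell$ and $\C P^j$ is simply connected. At level $0$ the critical set is $W\times\C P^j$. So (2) is the equivariant Morse--Bott computation of \cite[Appendix B]{KvK} and \cite[Appendix E]{MR}, in which $u$ acts through $H^2(\C P^j)$.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $p$ be good and $R=\Z_{(p)}$. Let $\ell>0$ and $g=\gcd(\ell,m)$, and let $B$ be a component of $\Sigma_\ell=\Sigma_g$. Then
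$$
H^*_\T(B;R)\cong H^*(B/S^1;R)[u]\big/\big(e-\tfrac{\ell}{g}u\big),
$$
where $e\in H^2(B/S^1;R)$ depends only on $g$ and $B$. In particular, $u$ acts nilpotently if $p\nmid\ell$.
\end{lemma}

\begin{proof}
The circle $S=\R/g\Z$ acts on $B$ with stabilizers of order dividing $g$. So $H^*_S(B;R)=H^*(B/S^1;R)$, and this module is free. Let $e$ be the image of the generator of $H^2(BS)$. The map $\T\to S$ has degree $\ell/g$, so $B_{h\T}$ is a circle bundle over $B_{hS}\times B\T$ with Euler class $e-\frac\ell gu$. Multiplication by this class is injective, and the Gysin sequence gives the claim.
\end{proof}

\section{Lifting the principal class}\label{sec:lift}

Until Section \ref{sec:prooflift} we fix a good prime $p$, and we take coefficients in $R=\Z_{(p)}$.

\subsection{Coherent lifts}
For a subquotient $C$ of $F$ and $k\ge1$, let $C\langle k\rangle$ be the summand spanned by the generators whose degree is $kI-i$ for an integer $i$ congruent to their parity. We place such a generator in cohomological degree $i$. If we have trivialized the canonical bundle itself, this is only a regrading. For $1\le a\le m$, the complexes
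$$
A^a_k=(F_{km}/F_{km-a})\langle k\rangle,\qquad k\in\N_+=\{1,2,\dots\},
$$
form an $\N_+$-graded $\DD$-algebra. The class $t^k$ lies in $H^0(A^1_k)$. Let $G^a_k$ be the union of the components of the infinite loop space $\Omega^\infty A^a_k$ which map to $t^k$. Then $G^a=\bigsqcup_kG^a_k$ is a $\DD$-space over the commutative semigroup $\N_+$.

\begin{definition}
A \emph{coherent lift of depth $a$} is a section $\sigma\colon\N_+\to G^a$ in $\DD$-spaces.
\end{definition}

Each value of $\sigma$ is a homotopy fixed point of $\T$, so it defines a class $\sigma_k\in H^0_\T(A^a_k)$ lifting $t^k$. By \eqref{eq:MB}, $H^*(A^1_k)=H^*(\Sigma)$ vanishes in negative degrees. Hence every $G^1_k$ is contractible, and a coherent lift of depth one exists.

\subsection{The obstruction}
Fix $1\le a<m$, and put $J_k=\gr_{km-a}\langle k\rangle$. Regard $F$ as a graded algebra over $R[q]$, where $q$ has weight one and acts by the maps $F_\ell\to F_{\ell+1}$. Consider the commutative dg algebra
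$$
Q=R[q]/(q^{a+1})\oplus R\varepsilon,\qquad d\varepsilon=q^a,\quad q\varepsilon=0,
$$
where $\varepsilon$ has weight $a$ and cohomological degree $-1$. It is equivalent to $R[q]/(q^a)$. Setting $q=0$ defines a surjection $Q\to R\oplus R\varepsilon$, under which the preimage of $R$ is $R[q]/(q^{a+1})$. Tensoring this pullback square with $F$ over $R[q]$ gives a pullback square of $\DD$-algebras.

More generally, let $M$ be a perfect complex over $R$, placed in weight $a$. Let $R\oplus M$ be the trivial square-zero extension, with $q$ acting by zero. Apply $\Omega^\infty(-)\langle k\rangle$ to the weight $km$ part of $F\otimes_{R[q]}(R\oplus M)$, and keep the components over $t^k$. We obtain a $\DD$-space $P(M)$ over $\N_+$ with
$$
P(M)_k\simeq\Omega^\infty(J_k\otimes M)
$$
as $\T$-spaces. We have $P(0)=G^1\simeq\N_+$, and the square above gives
$$
G^{a+1}\simeq G^a\times_{P(R[1])}P(0).
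$$
Let $X(M)$ be the space of $\DD$-sections of $P(M)\to\N_+$, pointed by the zero section. A coherent lift $\sigma$ of depth $a$ determines an element
$$
o(\sigma)\in\pi_0X(R[1]),
$$
and $\sigma$ extends to depth $a+1$ if and only if $o(\sigma)=0$. Evaluation at $k$ gives a map $\ev_k\colon\pi_0X(R[1])\to H^1_\T(J_k)$. Up to sign,
\begin{equation}\label{eq:ev}
\ev_k\,o(\sigma)=\delta\sigma_k,
\end{equation}
where $\delta$ is the connecting map of $J_k\to A^{a+1}_k\to A^a_k$.

\subsection{A local system on $B\T^2$}
Write $H^*(B\T^2;R)=R[u,v]$. For $k\geq0$, let $i_k\colon B\T\to B\T^2$ be the map with $i_k^*u=u$ and $i_k^*v=ku$.

\begin{proposition}\label{prop:torus}
There is a local system $\JJ$ of perfect $R$-complexes on $B\T^2$ such that:
\begin{enumerate}
\item $i_k^*\JJ\simeq J_k$ as complexes with circle action, for all $k\geq1$;
\item $\pi_0X(R[1])\cong H^3(B\T^2,i_0(B\T);\JJ)$;
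\item under these identifications, restriction along $i_k$ is $u\cdot\ev_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: delooping.} We use the equivariant recognition principle \cite[Theorem 3.1]{SW} in the following form. The functor $\Omega^2$, from pointed $\T$-spaces to unital $\DD$-spaces, has a left adjoint $B^2$ with simply connected values. The map $P\to\Omega^2B^2P$ is the group completion.

Put $Y(M)=B^2(P(M)\sqcup\{1\})$. Then $Y(0)=K(\Z,2)$. Since its base point is fixed, $Y(0)_{h\T}=B\T\times K(\Z,2)=B\T^2$, and $i_0$ is the section of base points. The maps $0\to M\to0$ make $Y(M)_{h\T}$ into a fibration over $B\T^2$ with a section. Denote it by $Z(M)$.

By Lemma \ref{lem:unit}, multiplication by $t$ gives non-equivariant equivalences $J_k\to J_{k+1}$, and hence $P(M)_k\simeq P(M)_{k+1}$. Let $\mathcal P$ be the category of perfect complexes with cohomology in degrees $\leq-c$. We take $c$ so large that all $P(M)_k$ are simply connected for $M\in\mathcal P$. For such $M$, the group completion theorem \cite{MS} shows that $P(M)_k$ maps to the $k$-th component of $\Omega^2Y(M)$ by a homology isomorphism. That component has abelian fundamental group, so it is simply connected too. The map is therefore an equivalence, and
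\begin{equation}\label{eq:gc}
P(M)\simeq\Omega^2Y(M)\times_\Z\N_+ .
\end{equation}

\emph{Step 2: linearization.} For $M\in\mathcal P$, the fibers of $Z(M)$ are $3$-connected, and their double loop space is $\Omega^\infty(J_1\otimes M)$, naturally in $M$. Hence $Z$ sends $0$ to the point, and pushout squares in $\mathcal P$ to fiberwise pullback squares. Such a functor is $\Omega^\infty$ of a right exact functor to local systems of spectra \cite[Section 1.4.2]{Lu}. The latter extends uniquely to an exact functor on all perfect complexes, and so it is given by tensoring with a local system of $R$-complexes. We define $\JJ$ by
$$
Z(M)\simeq\Omega^\infty(\JJ[2]\otimes M),\qquad M\in\mathcal P.
$$

By \eqref{eq:gc} and adjunction, $X(M)$ is the space of pointed $\T$-equivariant sections of $Y(M)\to Y(0)$. These are the sections of $Z(M)$ that vanish over $i_0(B\T)$. Thus
$$
X(M)\simeq\Omega^\infty\Gamma(B\T^2,i_0(B\T);\JJ[2]\otimes M)
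$$
for $M\in\mathcal P$. The functors $P$ and $X$ preserve pullbacks, so $X(M)\simeq\Omega^jX(M[j])$. The formula therefore holds for every perfect $M$, which gives (2).

\emph{Step 3: restriction.} The element $k\in\Omega^2Y(0)$ is a pointed equivariant map $f_k\colon\C\cup\{\infty\}\to Y(0)$, which classifies $k$ times the Thom class. The Thom class restricts to $u$ at the origin. So on Borel constructions, $f_k$ restricts to $i_k$ at the origin.

By \eqref{eq:gc}, $P(M)_k$ is the $\T$-space of pointed lifts of $f_k$ to $Y(M)$, and evaluation at $k$ is pullback along $f_k$. This is natural in $M$. Hence
$$
J_k\simeq\Gamma(\C\cup\{\infty\},\infty;f_k^*\JJ[2])
$$
as $R$-complexes with circle action. Since $\C$ is equivariantly contractible, the Thom isomorphism identifies the right side with $i_k^*\JJ$. Under this identification, restriction to the origin is multiplication by the Euler class $u$. This proves (1) and (3).
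\end{proof}

\subsection{Vanishing of the obstruction}
Put $\NN=H^*(B\T^2;\JJ)$. By the Serre spectral sequence it is a finitely generated graded $R[u,v]$-module. Up to homotopy, $i_k$ is the circle bundle with Euler class $v-ku$. So for every $k\geq0$ we have a Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots\longrightarrow\NN\xrightarrow{\,v-ku\,}\NN\xrightarrow{\ i_k^*\ }H^*_\T(i_k^*\JJ)\longrightarrow\NN\longrightarrow\cdots.
\end{equation}
By \eqref{eq:MB}, the components and the degree shifts occurring in $J_k$ do not depend on $k$. Propositions \ref{prop:input} and \ref{prop:torus} and Lemma \ref{lem:borel} therefore give, for $k\geq1$,
\begin{equation}\label{eq:V}
H^*_\T(i_k^*\JJ)\cong U[u]/(e-\lambda_ku)U[u],\qquad\lambda_k=\frac{km-a}{\gcd(a,m)}.
\end{equation}
Here $U$ is a graded free $R$-module of some finite rank $h$, and $e$ is an endomorphism of degree two. Neither depends on $k$. Note that $a$, $m$ and $m-a$ are units in $R$.

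\begin{lemma}\label{lem:free}
Put $x=v-u$ and $w=mv-au$. Then $\NN$ is free over $R[x]$, and $w$ acts nilpotently on it.
\end{lemma}

\begin{proof}
Since $\lambda_1$ is a unit, \eqref{eq:V} is free of rank $h$ over $R$ when $k=1$. By \eqref{eq:gysin}, $\NN/x\NN$ embeds into this module. As $\NN$ is bounded below, it is generated over $R[x]$ by at most $h$ elements.

Let $\NN'$ be the sum of the parts of degrees $0$ and $1$ of $\NN[u^{-1}]$. It is a finitely generated module over $R[z]$, where $z=v/u$. For an $R[z]$-module $\mathcal M$, let $\ell_k(\mathcal M)$ be the sum of the $R$-lengths of the kernel and the cokernel of $z-k$. Invert $u$ in \eqref{eq:gysin} and \eqref{eq:V}. Since $e$ is nilpotent, $\det(e-\lambda_k)=(-\lambda_k)^h$, and so
\begin{equation}\label{eq:length}
\ell_k(\NN')=\operatorname{length}\big(U/(e-\lambda_k)U\big)=h\,\ord_p(km-a).
\end{equation}
In particular, $\NN'$ is a torsion module over $R[z]$. Choose a finite filtration of it with quotients $R[z]/\mathfrak p$, where the $\mathfrak p$ are nonzero prime ideals. Let $\mu$ be the number of quotients with $\mathfrak p=(mz-a)$.

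Now let $k$ run through positive integers that converge $p$-adically to $a/m$. Each of these $\mu$ quotients has $\ell_k=\ord_p(km-a)$. Any other $\mathfrak p$ contains a polynomial $f$ with $f(a/m)\neq0$. The cokernel of $z-k$ on $R[z]/\mathfrak p$ is then a cyclic $R$-module killed by $f(k)$. The kernel is either zero or isomorphic to the cokernel. So $\ell_k(R[z]/\mathfrak p)$ remains bounded. Since $\ell_k$ is subadditive in short exact sequences,
$$
h\,\ord_p(km-a)\leq\mu\,\ord_p(km-a)+O(1).
$$
Therefore $\mu\geq h$.

The rank of $\NN$ over $R[x]$ is the dimension of $\NN[x^{-1}]\otimes\Q$ in degrees $0$ and $1$. The summand on which $w$ is nilpotent is the homogeneous localization of $\NN\otimes\Q$ at the ideal $(w)$. There $u$ is invertible as well, so this summand has dimension $\mu$. The rank is thus at least $\mu\geq h$, while there are at most $h$ generators. Hence $\NN$ is free of rank $h=\mu$. The summand is then all of $\NN[x^{-1}]\otimes\Q$, which contains $\NN$.
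\end{proof}

\begin{lemma}\label{lem:detect}
Multiplication by $v$ is injective on $\NN$. Moreover, suppose that $o\in\NN$, and that $i_k^*o$ is killed by a power of $u$ for every $k\geq1$ with $p\mid km-a$. Then $o=0$.
\end{lemma}

\begin{proof}
We have $(m-a)u=w-mx$ and $(m-a)v=w-ax$. By Lemma \ref{lem:free}, both $u$ and $v$ are injective on $\NN$, and $\NN[u^{-1}]=\NN[x^{-1}]$ is a free $R$-module.

Suppose that $o\neq0$, and let $j$ be maximal with $w^jo\neq0$. Take $k$ as in the statement, and put $\kappa=km-a\neq0$. Since $m(v-ku)=w-\kappa u$, the sequence \eqref{eq:gysin} gives $o=(w-\kappa u)o'$ for some $o'\in\NN[u^{-1}]$. The operator $w-\kappa u$ is injective on $\NN[u^{-1}]$, because $\kappa u$ is injective and $w$ is nilpotent. So $w^{j+1}o=0$ implies $w^{j+1}o'=0$. It follows that
$$
w^jo=-\kappa\,u\,w^jo'.
$$
We can choose $k$ so that $\kappa$ is divisible by any given power of $p$. Thus $w^jo$ is an infinitely $p$-divisible element of a free $R$-module. It must be zero, which is a contradiction.
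\end{proof}

\begin{proposition}\label{prop:extend}
Every coherent lift of depth $a<m$ extends to depth $a+1$.
\end{proposition}

\begin{proof}
Since $v$ is injective, $i_0^*$ is surjective by \eqref{eq:gysin}. So $H^3(B\T^2,i_0(B\T);\JJ)$ injects into $\NN$, and we may regard $o(\sigma)$ as an element of $\NN$.

Suppose that $p\mid km-a$. The levels $km-a+1,\dots,km$ which make up $A^a_k$ are congruent to $1,\dots,a$ modulo $p$, so they are prime to $p$. By Lemma \ref{lem:borel}, $u$ is nilpotent on $H^*_\T(A^a_k)$. By \eqref{eq:ev} and Proposition \ref{prop:torus}, $i_k^*o(\sigma)=\pm u\,\delta\sigma_k$, and this class is killed by a power of $u$. Lemma \ref{lem:detect} gives $o(\sigma)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}\label{sec:prooflift}
(1) By induction there is a coherent lift $\sigma$ of depth $m$. The class $\sigma_1\in H^*_\T(F_m/F_0)$ lifts $t$. It is killed by a power of $u$, because the levels $1,\dots,m$ are prime to $p$. The module $H^*_\T(F_0)=H^*(W;R)[u]$ has no $u$-torsion, so the connecting map sends $\sigma_1$ to zero. Hence $\sigma_1$ lifts to $H^*_\T(F_m)$. Forgetting the circle action gives a lift of $t$.

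(2) We now work over $\Z$. Suppose first that $I=0$. By \eqref{eq:MB} and the positivity of the age, the groups $E_\ell$ with $0<\ell<m$ contain no classes of degree $0$ and no odd classes of degree $-1$. So the odd part of degree $-1$ of the homology of $F_{m-1}$ is $H^1(W;\Z)$, which is torsion-free. The obstruction $\delta t$ lies in this group, and it is torsion by (1). Hence $t$ lifts.

Suppose that $I\neq0$, and consider the spectral sequence of the filtered algebra $F$. Its pages are graded commutative, and $d^r$ is a derivation which lowers the level by $r$ and the degree by one. By \eqref{eq:MB}, all degrees at level $\ell$ are within a fixed distance of $\ell I/m$. So there is an $r_0$ such that $d^r=0$ for $r>r_0$.

Assume that $t^N$ survives to the $r$-th page. By (1), $d^r(t^N)$ vanishes rationally, so it is killed by some $j\geq1$. Then
$$
d^r(t^{Nj})=j\,t^{N(j-1)}\,d^r(t^N)=0 .
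$$
After $r_0$ steps we obtain a power of $t$ which is a permanent cycle. It lifts, since the filtration is bounded below. \qed

\begin{remark}
Killing torsion differentials by taking powers is a familiar device in equivariant cohomology, see \cite{Qu}. In characteristic $p>0$ one can take $j=p$ at each step. So for $I\neq0$ and such coefficients, the existence of $s$ needs only the product structure.
\end{remark}

\section{Seidel operator on v-shaped wrapped Floer homology}\label{sec:seidel}

\subsection{Degrees and actions}
Let $\mathcal C\subset\R$ be a nonempty discrete set, disjoint from the spectrum and invariant under translation by some $c>0$. In this subsection windows have end points in $\mathcal C$. A window is \emph{short} if its end points are consecutive.

\begin{lemma}\label{lem:degree}
Let $L$ be graded and $J\neq0$. Suppose that $\vHW_*^{(a,b)}(L)\cong\vHW_{*+J}^{(a+c,b+c)}(L)$ for all short windows. Then:
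\begin{enumerate}
\item there is a constant $C$ such that $\vHW_j^{(a,b)}(L)=0$ unless $a-C\leq cj/J\leq b+C$;
\item each $\vHW_j(L)$ is finitely generated, and $\HW_j(L)=0$ for $j/J\ll0$;
\item for $j/J\gg0$, the Viterbo transfer map is an isomorphism on $\HW_j(L)$ and on every $\HW^{<b}_j(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to translation there are finitely many short windows, and each has homology in finitely many degrees. This proves (1) for short windows, and the exact sequences give it in general. So in degree $j$, only a bounded window around $cj/J$ contributes to $\vHW_j(L)$. Fix $a>0$. The group $\HW_*^{<a}(L)$ lives in finitely many degrees, and above $a$ the two theories agree by (F3). This gives (2) and (3).
\end{proof}

\subsection{Periodic Reeb flows}

\begin{proof}[Proof of Theorem \ref{thm:seidel}]
Put $c=Nm$. All spectra are invariant under translation by $c$.

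(1) Multiplication by $s$ gives maps $\vSH_*^{(a,b)}\to\vSH_*^{(a+c,b+c)}$ which commute with the exact sequences. On $E_\ell$ the map is multiplication by $t^N$, which is invertible by Lemma \ref{lem:unit}. By the five lemma it is invertible on all finite windows.

In particular, for each positive half-integer $\lambda$ there is a class $s'\in\vSH_*^{(-c-\lambda,-c+\frac12)}$ such that $ss'=1$ in the window $(-\lambda,\frac12)$. By (F2), the class $s'$ acts on all windows of $\vHW_*(L,L')$ of length less than $\lambda$, and it is inverse to $s$ there. Since $\lambda$ is arbitrary,
\begin{equation}\label{eq:shift}
s\colon\vHW_*^{(a,b)}(L,L')\longrightarrow\vHW_*^{(a+c,b+c)}(L,L')
\end{equation}
is an isomorphism for every finite window. Passing to the limits proves the invertibility. The module property holds because $\vHW_*(L)$ is an algebra over $\vSH_*(W)$ and $s$ is even.

(2) We treat $\HW_*=\HW_*(L,L')$, and the same argument applies to $\SH_*(W)$. Choose a large $a_0$ outside the spectrum, and put $a_j=a_0+jc$. Let
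$$
Q_0=\HW_*^{<a_0},\qquad Q_j=\HW_*^{(a_{j-1},a_j)}\quad(j\geq1).
$$
By (F3) and \eqref{eq:shift}, $s\colon Q_j\to Q_{j+1}$ is an isomorphism for $j\geq1$. So $\bigoplus_jQ_j$ is finitely generated over the Noetherian ring $\Bbbk[s]$. The images of the maps $\HW_*^{<a_j}\to Q_j$ form a graded submodule, which is again finitely generated. Lift finitely many homogeneous generators of it to the groups $\HW_*^{<a_j}$. By induction on $j$, every element of $\HW_*^{<a_j}$ becomes a $\Bbbk[s]$-linear combination of these lifts in $\HW_*$.

(3) By \eqref{eq:shift}, Lemma \ref{lem:degree} applies with $J=NI$. Multiplication by a high power of $s$ moves any given degree into the range where the transfer map is bijective. Since $s$ is invertible on $\vHW_*(L)$, the induced map from $\HW_*(L)[s^{-1}]$ is bijective.
\end{proof}

\subsection{$\LL$-periodic Reeb flows}

\begin{proof}[Proof of Theorem \ref{thm:Lper}]
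Choose $\epsilon>0$ such that no chord has length in $(0,3\epsilon]$. Choose $\mathcal C$ invariant under translation by $T$, with gaps at most $\epsilon$. By Lemma \ref{lem:unit}, left and right multiplication by $y$ are isomorphisms from each short window to its translate by $T$. So Lemma \ref{lem:degree} applies with $c=T$ and $J=I$. Moreover, conjugation by $y$ is an automorphism $\chi$ of the homology of each short window. It has finite order, because this homology is a finite set.

Let $\eta>0$ be small, and let $\lambda\geq\epsilon$ with $-\lambda\in\mathcal C$. A \emph{lift of $y^N$ of depth $\lambda$} is a class $z\in\vHW_{NI}^{(NT-\lambda,NT+\eta)}(L)$ which truncates to $y^N$. For the smallest such $\lambda$, the class $y$ is its own lift. If $z$ has depth $\lambda$, then $z^j$ is a lift of $y^{Nj}$ of the same depth.

The obstruction to extending $z$ to the next depth is the class $\delta z$ in the short window just below $NT-\lambda$. On a short window, multiplication by $z$ depends only on $y^N$. The Leibniz rule therefore gives
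$$
\delta(z^j)=\sum_{i=0}^{j-1}y^{Ni}\cdot\delta z\cdot y^{N(j-1-i)}=\Big(\sum_{i=0}^{j-1}\chi^{Ni}(\delta z)\Big)\cdot y^{N(j-1)}.
$$
This vanishes when $j$ is twice the order of $\chi$ on that window. So we can always reach the next depth after passing to a power.

The obstruction has degree $NI-1$. By Lemma \ref{lem:degree}(1), it vanishes once $\lambda$ exceeds a constant that does not depend on $N$. After finitely many steps we thus obtain a lift which extends to all depths. It defines a class $s\in\vHW^{<NT+\eta}_{NI}(L)$. Left and right multiplication by $s$ are bijective on short windows, hence on all windows with end points in $\mathcal C$. So $s$ is a unit of $\vHW_*(L)$.

Conjugation by $s$ commutes with multiplication by $s$, which has nonzero degree. Each $\vHW_j(L)$ is finite, so this conjugation has finite order. Replacing $s$ by a power, we may assume that it is central. After taking a further power, Lemma \ref{lem:degree}(3) shows that $s$ comes from $\HW_*^{<NT+\eta}(L)$. By Lemma \ref{lem:degree}(2), we may also assume that for every homogeneous $x\in\HW_*(L)$, the commutator $sx-xs$ lies in a degree where the transfer map is injective. Then $s$ is central in $\HW_*(L)$. The proofs of parts (2) and (3) of Theorem \ref{thm:seidel} now apply without change.
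\end{proof}

\section{Computing the ring structure of wrapped Floer homology}\label{sec:ring}

\subsection{Real Lagrangians in Brieskorn Milnor fibers}
Let $f=z_0^{k+1}-z_1^d-\dots-z_n^d$. As in \cite[Section 3.4]{BK}, we deform the Milnor fiber by cutting off the constant term near the boundary. Then $\Sigma$ is the Brieskorn manifold $\{f=0,\ |z|=1\}$, and the Reeb flow of its weighted contact form is
$$
\phi^\tau(z)=\big(e^{2\pi i\tau/(k+1)}z_0,\ e^{2\pi i\tau/d}z_1,\ \dots,\ e^{2\pi i\tau/d}z_n\big).
$$
The Lagrangian $L$ is a ball with boundary $\LL=\Sigma\cap\R^{n+1}\cap\{x_0>0\}\cong S^{n-1}$.

On $\LL$ we have $x_0>0$ and $(x_1,\dots,x_n)\neq0$. So a point of $\LL$ returns to $\LL$ at time $\tau$ exactly when $k+1$ and $d/2$ both divide $\tau$. The spectrum is therefore $T\Z$, and $\phi^T(\LL)=\LL$. The flow multiplies the residue form $dz_0\wedge\dots\wedge dz_n/df$ by $\exp\big(2\pi i\tau(\frac1{k+1}+\frac nd-1)\big)$. The Maslov index of the chords of length $T$ is the winding number of the square of this factor on $[0,T]$, which is $I$.

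\subsection{The ring structure}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Consider the multiplicative spectral sequence of the action filtration on $\HW_*(L)$. Level $0$ of its first page is spanned by the unit. Level $T$ is $H^*(S^{n-1})$, spanned by $y$ of degree $I$ and a class $x$ of degree $I-n+1$. By Lemma \ref{lem:unit}, level $jT$ has the basis $y^j$, $xy^{j-1}$.

A differential on $y$ or $x$ can only hit the unit. This would require $I=1$ or $I=n$. So both classes lift to $\HW_*^{<3T/2}(L)$, and we keep their names for the lifts. They generate the first page, so the spectral sequence degenerates. The monomials $y^j$ and $xy^j$ with $j\geq0$ are then a basis of $\HW_*(L)$.

The element $x^2$ has degree $2I-2n+2$ and level at most $2T$. The basis elements of level at most $2T$ have degrees
$$
0,\quad I,\quad I-n+1,\quad 2I,\quad 2I-n+1.
$$
Since $n\geq2$ and $I\neq n-1,\,2n-2$, none of these is the degree of $x^2$. Hence $x^2=0$.

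The leading terms of $xy$ and $yx$ are nonzero by Lemma \ref{lem:unit}, and they lie in the same one-dimensional space. So $xy-yx$ has level at most $T$. Its degree $2I-n+1$ differs from $0$, $I$ and $I-n+1$, because $I\neq\frac{n-1}2,\,n-1,\,0$. Hence $xy=yx$, and $\HW_*(L)\cong\Z_2[x,y]/(x^2)$.

Finally, $y$ acts invertibly on all windows of $\vHW_*(L)$, by Lemma \ref{lem:unit} and the five lemma. As in the proof of Theorem \ref{thm:seidel}(3), it follows that $\vHW_*(L)\cong\HW_*(L)[y^{-1}]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} M. Abouzaid, Y. Groman and U. Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, Adv. Math. 450 (2024); arXiv:2210.11027.

\bibitem{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{BKK} H. Bae, J. Kang and S. Kim, \emph{Rabinowitz Floer homology for Legendrian submanifolds in prequantization bundles}, arXiv:2606.31674.

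\bibitem{BK} H. Bae and M. Kwon, \emph{A computation of the ring structure in wrapped Floer homology}, arXiv:1904.06894.

\bibitem{BO} F. Bourgeois and A. Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017), 3849--3937.

\bibitem{CFO} K. Cieliebak, U. Frauenfelder and A. Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 957--1015.

\bibitem{CO} K. Cieliebak and A. Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018), 1953--2130.

\bibitem{GP} S. Ganatra and D. Pomerleano, \emph{A log PSS morphism with applications to Lagrangian embeddings}, J. Topol. 14 (2021), 291--368.

\bibitem{GS} E. Gathercole and B. Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem{KvK} M. Kwon and O. van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. 48 (2016), 173--241.

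\bibitem{LU} Y. Lekili and K. Ueda, \emph{Rabinowitz Fukaya categories as cluster categories}, arXiv:2406.15915.

\bibitem{Lu} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{MS} D. McDuff and G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976), 279--284.

\bibitem{MR} M. McLean and A. Ritter, \emph{The McKay correspondence for isolated singularities via Floer theory}, arXiv:1802.01534.

\bibitem{Pom} D. Pomerleano, \emph{Intrinsic mirror symmetry and categorical crepant resolutions}, arXiv:2103.01200.

\bibitem{Poz} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 119--181.

\bibitem{Qu} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. 94 (1971), 549--572.

\bibitem{Ri} A. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013), 391--489.

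\bibitem{SW} P. Salvatore and N. Wahl, \emph{Framed discs operads and Batalin--Vilkovisky algebras}, Q. J. Math. 54 (2003), 213--231.

\bibitem{Se} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem{To} D. Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau--Ginzburg potentials}, arXiv:1801.06921.

\bibitem{Ue} P. Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, J. Symplectic Geom. 17 (2019); arXiv:1512.06208.

\end{thebibliography}

\end{document}
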